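\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{cory}{Corollary}[subsection]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\nk}{\mathfrak{n}}
\newcommand{\mk}{\mathfrak{m}}
\newcommand{\hor}{\mathcal{H}}
\newcommand{\ver}{\mathcal{V}}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\syst}{\mathrm{Syst}}
\newcommand{\Skew}{\mathrm{Skew}}
\newcommand{\der}{\mathbin{\circlearrowleft}}
\newcommand{\pf}{\noindent\textbf{Proof. }}
\newcommand{\hsq}{\hfill$\square$\medskip}

\title{Elliptic Integrable Systems:\\ the Geometric Interpretation from One Identity}
\author{Claude}
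\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khemar described the geometry of Terng's elliptic integrable systems on an $n$-symmetric space. The solutions are $f$-holomorphic curves or $\star$-stringy harmonic maps, and the maximal determined system is a sigma model with a Wess--Zumino term. We derive this from one formula for the curvature of the Lax connection, valid for even and odd $n$ alike. The formula is obtained by counting powers of the spectral parameter $\lm$ and taking one derivative at $\lm=1$. That derivative also supplies a primitive of the Wess--Zumino form, so no separate closure argument is needed. Finally, we give counterexamples to three accompanying assertions of Khemar's paper, none of which is used in the proof.
\end{abstract}

\section*{Introduction}

Fix a real Lie algebra $\g$, an automorphism $\tau$ of order $n$ (written $k'$ in \cite{Kh}) and a Riemann surface $L$. Put $\omega=e^{2i\pi/n}$, write $\g_j\subset\g^\C$ for the $\omega^j$-eigenspace of $\tau$, and let $N=G/G_0$ be the associated $n$-symmetric space. Terng's $m$-th elliptic integrable system $\syst(m)$ \cite{Te} asks for $(1,0)$-forms $u_0,\dots,u_m$ on $L$, with $u_j$ taking values in $\g_{-j}$, such that
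\[
\alpha_\lm=\sum_{j=0}^m\bigl(\lm^{-j}u_j+\lm^j\bar u_j\bigr)
\qquad\text{satisfies}\qquad
\Theta_\lm:=d\alpha_\lm+\tfrac12[\alpha_\lm\wedge\alpha_\lm]=0\quad\forall\lm\in\C^*.
\]
A map $f\colon L\to N$ \emph{solves} $\syst(m)$ if, for each local lift $U$ of $f$ to $G$, the form $U^{-1}dU$ is the value at $\lm=1$ of such a family. The main theorem of Khemar \cite{Kh} says which maps these are. We give a short proof of it. The answer depends on the size of $m$.

\subsection{The primitive systems}
The space $N$ carries a canonical endomorphism $F$ with $F^3+F=0$, which is an almost complex structure when $n$ is odd. For $m<n/2$, the solutions are the curves that are holomorphic for a truncation $F^{[m]}$ of $F$ (Theorem~\ref{lower}).

\subsection{The determined case}
This is the range $n/2\le m\le n-1$, and the core of the theorem is the case $m=n-1$. Let $\tau_g(f)$ be the tension field of $f$ and $T$ the torsion, both for the canonical connection. Then $\syst(n-1)$ is the \emph{$\star$-stringy harmonic map equation}
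\[
\tau_g(f)=(F\star T)_g(f),
\]
where $F\star T$ is a tensor built from $F$ and $T$. If $N$ is naturally reductive, this is the equation of a sigma model with Wess--Zumino form $F\star T$ (Theorem~\ref{main}). The other determined systems are obtained by adding a holomorphicity condition (Theorem~\ref{lower} and Corollary~\ref{minimal}).

The idea of the proof is as follows. For any map $f$, the $\g_j$-component of $\Theta_\lm$ contains at most two powers of $\lm$, and it vanishes at $\lm=1$. It is therefore determined by its derivative there. Computing this derivative brings in the operator $A=\frac1\pi\log(-\tau)$ and gives
\[
\Theta_\lm=\frac1{2i}\sum_{j=1}^{n-1}(\lm^j-\lm^{j-n})\,\bigl[\tau_g(f)-(A\der T)_g(f)\bigr]_j\;dx\wedge dy,
\]
where $A\der T$ denotes the action of $A$ on $T$ as a derivation. In the presence of a metric, $A\der T$ is minus the exterior derivative of the 2-form defined by $A$. A count of signs shows that $A\der T=F\star T$.

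\subsection{The underdetermined case}
For $m\ge n$ the system is a determined system for an automorphism of a power of $\g$ (Theorem~\ref{under}).

\subsection{Three assertions that do not hold}
We prove everything in Theorems 5.3.5, 6.4.3 and 6.4.4 of \cite{Kh} except (b) and (c) below. These two clauses are false, and so is the general statement (a), on which the argument of \cite{Kh} for odd $n$ rests.
\begin{description}
\item[(a)] On a $\mathcal G_1$-manifold with parallel characteristic torsion, the 3-form $J\cdot T$ is closed (Proposition 5.3.4 and Theorem 5.3.2).
\item[(b)] For even $n$, the 3-form $F\cdot N_F$ is closed (part of the ``closed stringy structure'' in Theorem 6.4.4).
\item[(c)] For even $n$, the system is also the stringy harmonic map equation of the modified structure $F^\star$ (the final clauses of Theorems 6.4.3 and 6.4.4).
\end{description}
Counterexamples are in the Appendix. All numbers and statements refer to the arXiv version of \cite{Kh}. We do not discuss its transcription of the results to twistor spaces.

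\subsection{Related subjects and works}
The proof in \cite{Kh} treats the two parities of $n$ separately. It develops characteristic connections on almost Hermitian manifolds and on metric $f$-manifolds, and then studies the exterior derivative of the Wess--Zumino form type by type.

The action functional was found earlier, on a Lorentzian surface, by Young \cite{Yo}. He matches the equations of motion with the flatness condition in a computation with six cases; see also Osten \cite{Os}. Our 2-form $\Omega_A$ is Young's $B$-field. He also records its exterior derivative, and notes that the Noether current is the first derivative of the Lax connection.

The shortest earlier proof of the variational statement known to us is that of Beisert and L\"ucker \cite{BL}. They read off the equation of motion from the first derivative of the curvature, and we take that step from them. To control the higher derivatives, they eliminate the derivatives of the fields and factor the remaining expression. This yields a quadratic operator identity, which they verify on every pair of eigenspaces. Here that whole stage is replaced by a count of exponents, and the variational statement needs no case distinction. The general principle that flatness for all $\lm$ can follow from finitely many jets in $\lm$ is not new: it appears as the ``admissibility'' condition of Benini, Schenkel and Vicedo \cite{BSV}.

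The papers \cite{Yo,BL,Os} assume an invariant form on $\g$, and they do not consider the tensor $F\star T$. Our curvature formula needs no metric, and Lemma~\ref{signs} links it to Khemar's equation.

\section*{Notations, conventions and general definitions}

\noindent$\bullet$ \emph{The space.} We write $\g=\g_0\oplus\nk$, where $\nk^\C=\g_1\oplus\dots\oplus\g_{n-1}$, and we do not distinguish $\g_0$ from its complexification. The $\g_j$-component of $v$ is $v_j$ or $[v]_j$. The group $G$ has Lie algebra $\g$, and $G_0$ is a closed subgroup with Lie algebra $\g_0$ such that $\Ad\,G_0$ commutes with $\tau$. Invariant tensors on $N$ are identified with $\Ad\,G_0$-invariant tensors on $\nk$, and are extended $\C$-multilinearly.
\medskip

\noindent$\bullet$ \emph{The canonical connection.} We use the following standard facts about the canonical connection $\nabla$ \cite[Ch.~X]{KN}. Invariant tensors are parallel, and the torsion is $T(X,Y)=-[X,Y]_\nk$. If $U$ is a local lift of $f$ and
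\[
\alpha=U^{-1}dU=\theta+\beta\qquad(\theta\text{ with values in }\g_0,\ \beta\text{ with values in }\nk),
\]
then sections of $f^*TN$ are represented by $\nk$-valued functions, $df$ is represented by $\beta$, and $\nabla=d+[\theta,\cdot\,]$.
\medskip

\noindent$\bullet$ \emph{The surface.} We work in a holomorphic coordinate $z=x+iy$, with $g=dx^2+dy^2$, $*dx=dy$ and $*dy=-dx$. The $(1,0)$ and $(0,1)$ parts of $\beta$ are $\beta'$ and $\beta''$, so $\beta'-\beta''=i*\beta$. For a $TN$-valued 2-form $B$, put
\[
B_g(f)=B(f_x,f_y),\qquad \tau_g(f)=\nabla_xf_x+\nabla_yf_y .
\]

\noindent$\bullet$ \emph{The canonical $f$-structure.} For $1\le j\le n-1$, set
\[
F=i\eps_j\ \text{ on }\g_j,\qquad \eps_j=\operatorname{sign}(2j-n)\in\{-1,0,1\}.
\]
Put $\hor=\operatorname{Im}F$ and $\ver=\ker F$. For $1\le j\le n/2$, let $\mk_j$ be the real subspace with complexification $\g_j+\g_{-j}$, and put $F^\star=(-1)^jF$ on $\mk_j$. For odd $n$ we also write $J,J^\star$ for $F,F^\star$.
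\medskip

\noindent$\bullet$ \emph{Stringy harmonic maps.} An endomorphism $S$ acts on $TN$-valued 2-forms by
\[
S\cdot B=-SB(S\cdot,S\cdot),\qquad S\der B=B(S\cdot,\cdot)+B(\cdot,S\cdot)-SB,\qquad S\star B=\tfrac12(S\cdot B+S\der B).
\]
A map is \emph{$\star$-stringy harmonic} if $\tau_g(f)=(F\star T)_g(f)$. It is \emph{stringy harmonic} for an almost complex structure $I$ if $\tau_g(f)=(I\cdot T)_g(f)$.
\medskip

\noindent$\bullet$ \emph{Metrics.} An invariant metric $h$ identifies $B$ with the trilinear form $h(B(\cdot,\cdot),\cdot)$. It is \emph{naturally reductive} if $T$ is then a 3-form. Averaging over the powers of $\tau$ makes such a metric $\tau$-invariant and keeps it naturally reductive. For a skew endomorphism $S$, put $\Omega_S=h(S\cdot,\cdot)$. The \emph{sigma model with Wess--Zumino form} $H$, where $H$ is a closed 3-form, has action $\frac12\int_L|df|^2\,d\mathrm{vol}_g+\int_C H$, with $C$ a 3-chain bounded by $f(L)$.

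\section{The maximal determined system}

\subsection{The geometric interpretation}

\begin{thm}\label{main}
Let $n\ge2$.
\begin{description}
\item[(i)] A map $f\colon L\to N$ solves $\syst(n-1)$ if and only if it is $\star$-stringy harmonic. For odd $n$, this is also equivalent to being stringy harmonic for $J^\star$.
\item[(ii)] Let $h$ be a $\tau$-invariant naturally reductive metric. Then $H^\star=F\star T$ is an exact 3-form, and $\syst(n-1)$ is the Euler--Lagrange equation of the sigma model with Wess--Zumino form $H^\star$.
\end{description}
\end{thm}

The proof consists of three lemmas, all concerning the operator $A$ on $\nk$ defined by
\[
A=i\Bigl(\frac{2j}{n}-1\Bigr)\quad\text{on }\g_j,\qquad 1\le j\le n-1 .
\]
Its eigenvalues on $\g_j$ and on $\overline{\g_j}=\g_{n-j}$ are conjugate, so $A$ is real. It commutes with $\Ad\,G_0$, so it defines a parallel tensor on $N$. We put
\[
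E=\tau_g(f)-(A\der T)_g(f).
\]

\subsection{The curvature of $\alpha_\lm$}

Let $f$ be any smooth map, with a local lift $U$. The spaces $\g_0,\g_{-1},\dots,\g_{-(n-1)}$ are independent. Hence the only family of order $n-1$ with value $\alpha=U^{-1}dU$ at $\lm=1$ is
\begin{equation}\label{lax}
\alpha_\lm=\theta+\sum_{j=1}^{n-1}\bigl(\lm^{j-n}\beta_j'+\lm^j\beta_j''\bigr).
\end{equation}

\begin{lemma}\label{curv}
The curvature of \eqref{lax} is
\begin{equation}\label{identity}
\Theta_\lm=\frac1{2i}\sum_{j=1}^{n-1}(\lm^j-\lm^{j-n})\,E_j\;dx\wedge dy .
\end{equation}
\end{lemma}

\pf The exponents of $\lm$ lie in $[1-n,0]$ for $\alpha_\lm'$ and in $[0,n-1]$ for $\alpha_\lm''$. On a Riemann surface, $\Theta_\lm=d\alpha_\lm+[\alpha_\lm'\wedge\alpha_\lm'']$, so the exponents in $\Theta_\lm$ lie in $[1-n,n-1]$. The coefficient of $\lm^l$ takes values in $\g_l$. Thus the $\g_0$-component of $\Theta_\lm$ is independent of $\lm$, and the $\g_j$-component involves only $\lm^j$ and $\lm^{j-n}$. Since $\Theta_1=0$ by the Maurer--Cartan equation, there are $\g_j$-valued 2-forms $c_j$ with
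\[
\Theta_\lm=\sum_{j=1}^{n-1}(\lm^j-\lm^{j-n})\,c_j,\qquad\text{whence}\qquad \partial_\lm\Theta_\lm\big|_{\lm=1}=n\sum_j c_j .
\]
On the other hand, \eqref{lax} gives
\[
\partial_\lm\alpha_\lm\big|_{\lm=1}=\sum_j\Bigl(\bigl(j-\tfrac n2\bigr)\beta_j-\tfrac n2(\beta_j'-\beta_j'')\Bigr)=\frac n{2i}\,\eta,\qquad \eta:=A\beta+*\beta .
\]
Therefore $2i\sum_jc_j=d\eta+[\alpha\wedge\eta]$. This form is $\nk$-valued, so in computing it we may replace the bracket on $\nk\times\nk$ by $-T$. Since $\eta=(Af_x-f_y)\,dx+(Af_y+f_x)\,dy$, its value on $(\partial_x,\partial_y)$ is
\[
\nabla_x(Af_y+f_x)-\nabla_y(Af_x-f_y)-T(f_x,Af_y)-T(Af_x,f_y).
\]
This equals $E$, because $\nabla A=0$ and $\nabla_xf_y-\nabla_yf_x=T(f_x,f_y)$. \hsq

\subsection{The sigma model with a Wess--Zumino term}

Let $h$ be as in Theorem~\ref{main}(ii). It pairs $\g_j$ only with $\g_{-j}$, so $A$, $F$ and $F^\star$ are skew.

\begin{lemma}\label{exact}
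Every invariant skew endomorphism $S$ satisfies $d\Omega_S=-S\der T$. The Euler--Lagrange equation of
\[
\mathcal S(f)=\frac12\int_L|df|^2\,d\mathrm{vol}_g-\int_Lf^*\Omega_A
\]
is $E=0$.
\end{lemma}

\pf The form $\Omega_S$ is parallel and $T$ is a 3-form. With $\mathfrak S$ denoting the cyclic sum,
\[
d\Omega_S(X,Y,Z)=\mathfrak S\;\Omega_S(T(X,Y),Z)=-\mathfrak S\;T(X,Y,SZ)=-(S\der T)(X,Y,Z).
\]
The Levi-Civita connection is $\nabla-\frac12T$, so it has the same tension field as $\nabla$. For a compactly supported variation field $V$ we get
\[
\delta\mathcal S=-\int_L\bigl(h(\tau_g(f),V)+d\Omega_A(V,f_x,f_y)\bigr)\,dx\,dy=-\int_Lh(E,V)\,dx\,dy .
\]
\hsq

\subsection{Stringy harmonic maps}

By a \emph{triple} we mean integers $a,b,c\in\{1,\dots,n-1\}$ with sum $n$ or $2n$. The space $T(\g_a,\g_b)$ is zero if $a+b=n$. Otherwise it lies in $\g_{-c}$, where $(a,b,c)$ is a triple. On $\g_a\times\g_b$, each of the following tensors is therefore $T$ times a scalar, which we call its \emph{multiplier}:
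\begin{equation}\label{mult}
A\der T:\ i\Bigl(\frac{2(a+b+c)}n-3\Bigr),\qquad
F\der T:\ i(\eps_a+\eps_b+\eps_c),\qquad
F\cdot T:\ -i\eps_a\eps_b\eps_c .
\end{equation}

\begin{lemma}\label{signs}
We have $A\der T=F\star T$. For odd $n$, both are equal to $J^\star\cdot T$.
\end{lemma}

\pf These tensors are real, so after conjugation we may assume $a+b+c=n$. The multiplier of $A\der T$ is then $-i$. At least two of $a,b,c$ are less than $n/2$, so the three signs are $-1,-1,\eps$ in some order. The multiplier of $F\star T$ is $\frac i2(\eps-2-\eps)=-i$. For odd $n$, we have $J^\star=-i(-1)^j$ on $\g_j$ for every $1\le j\le n-1$. So the multiplier of $J^\star\cdot T$ is $i(-1)^{a+b+c}=-i$. \hsq

\noindent\textbf{Proof of Theorem~\ref{main}.} By Lemma~\ref{curv}, $f$ solves $\syst(n-1)$ if and only if $E=0$. Lemma~\ref{signs} turns this into (i). Lemmas~\ref{exact} and~\ref{signs} give $H^\star=-d\Omega_A$. By Stokes' formula, $\mathcal S$ is the action of the sigma model with Wess--Zumino form $H^\star$, so (ii) follows from Lemma~\ref{exact}. \hsq

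\subsection{The Wess--Zumino form in terms of $F$}

In \cite{Kh} the form $H^\star$ is expressed through the tensors
\[
N_F(X,Y)=[FX,FY]-F[FX,Y]-F[X,FY]+F^2[X,Y],\qquad \Phi(X,Y)=-[X^\hor,Y^\hor]^\ver,
\]
where the brackets are those of vector fields. We recover those expressions, together with the accompanying properties of $(N,F,h)$. Below, $\Skew(\Phi)$ is the cyclic sum of the trilinear form $\Phi$.

\begin{prop}\label{formulas}
Let $h$ be as in Theorem~\ref{main}(ii). Then
\[
H^\star=-d\Omega_F+\tfrac12F\cdot N_F-\tfrac12F\der\Skew(\Phi).
\]
For odd $n$, $H^\star=-d\Omega_J+\frac12JN_J=-d\Omega_{J^\star}+J^\star N_{J^\star}$. Moreover, $(N,F,h)$ has the following properties.
\begin{description}
\item[Reductive:] some metric connection with skew torsion preserves $\hor$ and $\ver$.
\item[Global type $\mathcal G_1$:] $\ver$ is integrable and $N_F+\Phi$ is a 3-form.
\item[$\Phi$ is pure:] $\Phi(F\cdot,\cdot)=\Phi(\cdot,F\cdot)$.
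\end{description}
\end{prop}

\pf The connection $\nabla$ preserves $F$ and $h$, which proves reductivity. The parallel subbundle $\ver$ is integrable, since $T(\ver,\ver)=0$. From $\nabla F=0$ we also get
\[
N_F=-T(F\cdot,F\cdot)+FT(F\cdot,\cdot)+FT(\cdot,F\cdot)-F^2T,\qquad \Phi=T^\ver\ \text{ on }\hor\times\hor .
\]
So $N_F$ has multiplier $\nu=(\eps_a+\eps_c)(\eps_b+\eps_c)$, while $\Phi$ has multiplier $1$ if $c=n/2$ and $0$ otherwise.

On a triple not containing $n/2$, we have $\eps_c\nu=\eps_a\eps_b\eps_c+\eps_a+\eps_b+\eps_c$, and $\nu=0$ unless the three signs agree. By \eqref{mult},
\begin{equation}\label{nij}
F\cdot N_F=FN_F=F\cdot T-F\der T
\end{equation}
on such a triple, and $\Skew(\Phi)=0$ there. The same computation applies to $F^\star$.

On a triple containing $n/2$, the other two indices have sum $n/2$ or $3n/2$, so their signs are equal and nonzero. There $F\cdot T=F\cdot N_F=0$ and $\Skew(\Phi)=T$.

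All the formulas now follow from $-d\Omega_S=S\der T$ and Lemma~\ref{signs}. The multiplier of $N_F+\Phi$ is $1+\eps_a\eps_b+\eps_b\eps_c+\eps_c\eps_a$ on triples of the first kind and $2$ on those of the second. It is symmetric in $a,b,c$, so $N_F+\Phi$ is a 3-form. Finally, $\Phi$ is pure because $\eps_a=\eps_b$ when $c=n/2$. \hsq

\subsection{Bibliographical remarks}
Theorem~\ref{main} and Proposition~\ref{formulas} contain Theorem 5.3.5 of \cite{Kh}, and its Theorems 6.4.3 and 6.4.4 apart from the false clauses (b) and (c). Up to normalisation, $\mathcal S$ is the Euclidean form of the action of \cite{Yo}, and $\eta$ is the first-order term used in \cite{Yo,BL}.

\section{The other elliptic systems}

\subsection{The primitive and intermediate systems}

For $r<n/2$, let $F^{[r]}$ equal $F$ on $\mk_1\oplus\dots\oplus\mk_r$ and $0$ on the other $\mk_j$. For $n/2\le m\le n-1$, put
\[
r=n-1-m,\qquad \hor^m=\bigoplus_{j\le r}\mk_j,\qquad \ver^m=\bigoplus_{j>r}\mk_j .
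\]
A map is \emph{$\hor^m$-holomorphic} if the $\hor^m$-components of $f_y$ and $Ff_x$ agree.

\begin{thm}\label{lower}
\begin{description}
\item[(i)] For $m<n/2$, a map $f$ solves $\syst(m)$ if and only if it is $F^{[m]}$-holomorphic, that is, $f_y=F^{[m]}f_x$ and $f_x=-F^{[m]}f_y$.
\item[(ii)] For $n/2\le m\le n-1$, a map $f$ solves $\syst(m)$ if and only if it is $\hor^m$-holomorphic and $\star$-stringy harmonic. It is enough to impose the $\ver^m$-component of the latter equation.
\end{description}
\end{thm}

\pf A map solves $\syst(m)$ if and only if $E=0$ and \eqref{lax} has order at most $m$. The second condition reads
\begin{equation}\label{order}
f_z\in\g_{-1}\oplus\dots\oplus\g_{-m}.
\end{equation}
Under this condition the exponents in $\Theta_\lm$ lie in $[-m,m]$. By \eqref{identity}, $E_j$ then vanishes automatically unless $n-m\le j\le m$.

If $m<n/2$, no such $j$ exists, and \eqref{order} says that $F^{[m]}f_z=if_z$. If $m\ge n/2$, these $j$ are the indices that occur in $\ver^m$. In that case \eqref{order} says that $[f_z]_j=0$ for $1\le j\le r$, which is $\hor^m$-holomorphicity. \hsq

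\subsection{The minimal determined case}

Here $m=\lceil n/2\rceil$ and $\ver^m=\mk_k$, where $k=\lfloor n/2\rfloor$. A superscript $v$ denotes the component in $\mk_k$. A map is \emph{vertically harmonic} for a connection $D$ if $(D_xf_x^v+D_yf_y^v)^v=0$.

\begin{cory}\label{minimal}
\begin{description}
\item[(i)] If $n=2k$, the solutions of $\syst(k)$ are the $\hor^k$-holomorphic maps that are vertically harmonic for $\nabla$. One may replace $\nabla$ by the Levi-Civita connection of any invariant metric with $\hor\perp\ver$.
\item[(ii)] If $n=2k+1\ge5$, the solutions of $\syst(k+1)$ are the $\hor^{k+1}$-holomorphic maps that are vertically harmonic for $\nabla^1=\nabla-T$.
\item[(iii)] If $n=3$, then $\syst(2)$ is the equation $\tau_g(f)+JT_g(f)=0$.
\end{description}
\end{cory}

\pf Assume \eqref{order}, and put $P=f_z$ and $Q=f_{\bar z}$. Then $(F\star T)_g(f)=-2i\,(F\star T)(P,Q)$ is a linear combination of the terms $T(P_{-a},Q_b)\in\g_{b-a}$, with $1\le a,b\le m$.

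(i) Since $|b-a|<k$, none of these terms is vertical. So $E^v=\tau_g(f)^v$, which is the vertical tension field for $\nabla$. For vertical $V,W$, the Levi-Civita connection $D$ satisfies
\[
2h(D_XV-\nabla_XV,W)=-T(X,V,W)+T(V,W,X)-T(W,X,V).
\]
This vanishes, because $T(\ver,\ver)=0$ and $T(\nk,\ver)\subset\hor$.

(ii) The only term in $\g_{-k}$ is $t=T(P_{-k-1},Q_1)$, and its multiplier is $-i$. So $E_{-k}=[\tau_g(f)]_{-k}+2t$. The vertical tension field for $\nabla^1$ is the vertical part of $\tau_g(f)-2T(P,Q^v)-2T(Q,P^v)$. Since $P_{-k-1}$ is vertical and $Q_1$ is not, its $\g_{-k}$-component is also $[\tau_g(f)]_{-k}+2t$. The $\g_k$-components agree by conjugation.

(iii) The only triples are $(1,1,1)$ and $(2,2,2)$, and on both of them $J\star T=-JT$. \hsq

\subsection{The underdetermined case}

\begin{thm}\label{under}
Let $m\ge n$. Put $q=\lfloor m/n\rfloor$, $\tilde n=(q+1)n$ and $\tilde\omega=e^{2i\pi/\tilde n}$. Consider the automorphism $\tilde\tau(a_0,\dots,a_q)=(a_1,\dots,a_q,\tau a_0)$ of $\g^{q+1}$, which has order $\tilde n$. Then
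\[
\alpha_\lm\longmapsto(\alpha_\lm,\alpha_{\tilde\omega\lm},\dots,\alpha_{\tilde\omega^q\lm})
\]
is a bijection from the solutions of the $m$-th system for $(\g,\tau)$ onto those of the $m$-th system for $(\g^{q+1},\tilde\tau)$. The latter system is determined.
\end{thm}

\pf A solution is a flat family with exponents in $[-m,m]$, real for $|\lm|=1$, with no positive exponent in its $(1,0)$-part, and satisfying the twisting condition $\alpha_{\omega\lm}=\tau\alpha_\lm$. All the conditions but the last can be checked factor by factor, and are preserved by $\lm\mapsto\tilde\omega\lm$. For a family $(\gamma^0_\lm,\dots,\gamma^q_\lm)$, the twisting condition for $\tilde\tau$ says exactly that $\gamma^p_\lm=\gamma^0_{\tilde\omega^p\lm}$ and $\gamma^0_{\omega\lm}=\tau\gamma^0_\lm$. Finally, $\tilde n/2\le qn\le m\le\tilde n-1$. \hsq

\subsection{Bibliographical remarks}
The statements of this section are those of \cite[\S\S2.3, 2.5, 7.7]{Kh}. The proof of Theorem~\ref{under} is Khemar's, and is included for completeness.

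\section{Appendix}

\subsection{A $\mathcal G_1$-manifold on which $J\cdot T$ is not closed}

Consider the group $SU(2)\times\R^3$. Take an orthonormal basis $e_1,e_2,e_3,v_1,v_2,v_3$ of its Lie algebra, with $[e_1,e_2]=e_3$ cyclically and the $v_p$ central. Define a left-invariant orthogonal almost complex structure by $Je_3=v_3$, $Jv_3=-e_3$ and
\[
Je_1=\frac{e_2+v_1}{\sqrt2},\qquad Je_2=\frac{v_2-e_1}{\sqrt2},\qquad Jv_1=-\frac{e_1+v_2}{\sqrt2},\qquad Jv_2=\frac{v_1-e_2}{\sqrt2}.
\]
The connection for which left-invariant fields are parallel is Hermitian. Its torsion $T=-e^1\wedge e^2\wedge e^3$ is skew and parallel. An almost Hermitian manifold admits a Hermitian connection with skew torsion exactly when it is of class $\mathcal G_1$, and that connection, the characteristic one, is unique \cite[Theorem 10.1]{FI}. So the hypotheses of assertion (a) hold. However,
\[
J\cdot T=\tfrac12(e^2+v^1)\wedge(v^2-e^1)\wedge v^3,\qquad
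d(J\cdot T)=\tfrac12(de^1\wedge v^1+de^2\wedge v^2)\wedge v^3\neq0 .
\]

\subsection{A 6-symmetric space on which (b) and (c) fail}

Let $N$ be the quotient of $SU(6)$ by its diagonal torus. Take $\tau=\Ad\,\mathrm{diag}(\omega^{-1},\dots,\omega^{-6})$ with $\omega=e^{2i\pi/6}$, and $h(X,Y)=-\operatorname{tr}(XY)$. The matrix unit $e_{pq}$ lies in $\g_{q-p}$, and $T(e_{13},e_{35},e_{51})=1$. On the triple $(2,2,2)$, the multipliers of $F\star T$, $F\cdot T$ and $F\cdot N_F$ are $-i$, $i$ and $4i$, by \eqref{mult} and \eqref{nij}.

\paragraph{The form $F\cdot N_F$ is not closed.}
An invariant 3-form $\kappa$ satisfies
\[
d\kappa(X_0,\dots,X_3)=\sum_{p<q}(-1)^{p+q}\,\kappa\bigl([X_p,X_q]_\nk,X_0,\dots,\widehat X_p,\dots,\widehat X_q,\dots,X_3\bigr).
\]
Take $\kappa=F\cdot N_F$ and $(X_0,X_1,X_2,X_3)=(e_{12},e_{23},e_{35},e_{51})$. The nonzero brackets are $[X_0,X_1]$, $[X_2,X_3]$, $[X_1,X_2]$ and $[X_0,X_3]$. They lead to the triples $(2,2,2)$, $(4,1,1)$, $(3,1,2)$ and $(3,1,2)$. Since $\kappa$ vanishes unless the three signs agree, only the first contributes. Hence
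\[
d\kappa(X_0,X_1,X_2,X_3)=-\kappa(e_{13},e_{35},e_{51})=-4i\ne0 .
\]

\paragraph{The system is not the stringy harmonic map equation of $F^\star$.}
In \cite{Kh} that equation is $\tau_g(f)=B_g(f)$, where $B$ is given as $F^\star\bullet T$, as $F^\star\cdot T$, or as
\[
-d\Omega_{F^\star}+F^\star\cdot N_{F^\star}-\tfrac12F\der\Skew(\Phi).
\]
By definition, $F^\star\bullet T$ has the same component $\hor\times\hor\to\hor$ as $F^\star\cdot T$. Now $T(\mk_2,\mk_2)\subset\mk_2$, and $F^\star=F$ on $\mk_2$. So each of the three choices restricts on $\mk_2\times\mk_2$ to $F\cdot T=-F\star T\ne0$.

Choose $X,Y\in\mk_2$ with $(F\star T)(X,Y)\neq0$. The equation $\nabla_yf_y=-\nabla_xf_x+(F\star T)(f_x,f_y)$ is analytic. By the Cauchy--Kovalevskaya theorem, it has a local solution with $f_x=X$ and $f_y=Y$ at one point. This map solves $\syst(5)$ by Theorem~\ref{main}, but $\tau_g(f)\ne B_g(f)$ at that point.

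\begin{thebibliography}{BSV}

\bibitem[BL]{BL} N. Beisert and F. L\"ucker, \emph{Construction of Lax connections by exponentiation}, arXiv:1207.3325.

\bibitem[BSV]{BSV} M. Benini, A. Schenkel and B. Vicedo, \emph{Homotopical analysis of 4d Chern--Simons theory and integrable field theories}, arXiv:2008.01829.

\bibitem[FI]{FI} T. Friedrich and S. Ivanov, \emph{Parallel spinors and connections with skew-symmetric torsion in string theory}, Asian J. Math. 6 (2002), 303--335.

\bibitem[Kh]{Kh} I. Khemar, \emph{Elliptic integrable systems: a comprehensive geometric interpretation}, arXiv:0904.1412; Mem. Amer. Math. Soc. 219 (2012), no.~1031.

\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, Vol.~II, Interscience, 1969.

\bibitem[Os]{Os} D. Osten, \emph{Lax pairs for new $\mathbb Z_N$-symmetric coset $\sigma$-models and their Yang--Baxter deformations}, arXiv:2112.07438.

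\bibitem[Te]{Te} C.-L. Terng, \emph{Geometries and symmetries of soliton equations and integrable elliptic equations}, arXiv:math/0212372.

\bibitem[Yo]{Yo} C. A. S. Young, \emph{Non-local charges, $\mathbb Z_m$ gradings and coset space actions}, Phys. Lett. B 632 (2006), 559; arXiv:hep-th/0503008.

\end{thebibliography}

\end{document}
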